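\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title[Assortment optimisation under correlated utilities]{Assortment optimisation under correlated utilities: An approximation scheme for the mixed logit and Mallows models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The assortment problem asks which products a seller should offer in order to maximise expected revenue. Under a general random utility model it is NP-hard to approximate within any constant factor. We give a polynomial-time approximation scheme (PTAS) for models in which utilities are independent given the customer's type, and the types form a bounded number of segments of bounded dispersion. The number of types is unrestricted, and the assortment may be subject to a matroid constraint and a space constraint.

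In particular, we obtain a PTAS for the Mixed Multinomial Logit model with normally distributed tastes of bounded variance, in any dimension and with any correlations. The dependence of the running time on the variance is essentially optimal under the Exponential Time Hypothesis. For general taste distributions we locate the threshold exactly: bounded exponential moments of any order $p>1$ give a PTAS, whereas order $1$ does not unless P${}={}$NP.

We also prove that every Mallows model has exactly the same choice probabilities as a model with independent utilities. This yields a PTAS for the Mallows model, where the best known scheme was quasi-polynomial, and for mixtures of boundedly many Mallows models.
\end{abstract}

\maketitle

\section{Introduction}

Revenue management studies how a firm should decide what to sell and at which prices. One of its basic questions is the \emph{assortment problem}. Think of an online shop that can display twenty of its thousand laptops. A cheap model attracts customers who would otherwise leave, but it also diverts customers who would have bought an expensive one. The shop wants the selection that best balances these two effects.

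Such effects are described by a \emph{discrete choice model}, most often a \emph{random utility model}, in which a customer draws a utility for each alternative and takes the best one available. Under the Multinomial Logit (MNL) model it is optimal to offer all products whose revenue exceeds some threshold \cite{TR}. Applications usually call for richer models, because customers differ and their utilities for similar products are correlated. A standard choice in empirical work is the \emph{Mixed MNL model} with normally distributed tastes \cite{BLP,Train}. For ranking data, a standard choice is the \emph{Mallows model} \cite{Mallows}.

Berbeglia and Joret \cite{BJ} showed that the best threshold earns a fraction $1/(1+\ln(r_{\max}/r_{\min}))$ of the optimum under every regular choice model, where $r_{\max}$ and $r_{\min}$ are the extreme revenues. These two families are among their applications. For general random utility models no efficient algorithm does much better \cite{AFLS}, and Mixed MNL models can approximate every random utility model \cite{MT}. The hard instances, however, have many customer types with very different tastes. It is natural to ask whether the problem stays hard when tastes vary in many directions, but by a moderate amount for each product. We show that it can then be solved to any desired accuracy in polynomial time.

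\subsection{Contributions}

We consider models in which utilities are independent, with arbitrary distributions, once the customer's type is known. The types are grouped into $K$ segments. A parameter $L\ge1$, the \emph{dispersion}, measures how much the appeal of any one product varies within a segment. Nothing is assumed about the number of types, the correlations between products, or the differences between segments. Our main result (Theorem~\ref{thm:main}) computes a $(1-\eps)$-optimal assortment, under a matroid constraint and a space constraint, in time $n^{\poly(K,L,1/\eps)}$, where $n$ is the input size. It gives a PTAS for:
\begin{enumerate}[(A)]
\item Mixed MNL models whose centred mean utilities have bounded exponential moments of some order $p>1$, including normal tastes of variance at most $\sigma^2$ per product (Theorem~\ref{thm:logit} and Corollary~\ref{cor:normal});
\item mixtures of boundedly many Mallows models (Corollary~\ref{cor:mallows});
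\item joint assortment and pricing with finite price menus, for unit-demand customers whose valuations follow a mixture of boundedly many product distributions (Corollary~\ref{cor:pricing}).
\end{enumerate}
To our knowledge none of these problems was known to have a PTAS, and (B) is new even for a single unconstrained Mallows model. It rests on an identity of separate interest: a Mallows customer chooses exactly as if her utilities were independent, with discretised logistic noise (Theorem~\ref{thm:mallows}).

Result (A) is tight in three respects (Theorem~\ref{thm:tight}). Unless P${}={}$NP, it fails for $p=1$, and the scheme cannot be made fully polynomial. Moreover, for normal tastes the exponent of our running time is $e^{O(\sigma^2)}$, while under the Exponential Time Hypothesis an exponent $e^{o(\sigma^2)}$ does not suffice for any constant ratio.

The proof of the main result has three steps. We first show that little revenue comes from customers who dislike almost everything on offer. We then encode each product as a nonnegative vector, so that the remaining revenue depends stably on the sum of the offered vectors. The dimension of these vectors is unbounded, but their total length is bounded. Hence the optimal sum is close to one of polynomially many targets, and a local search finds an assortment close to that target.

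\subsection{Related literature}

The assortment problem under a Mixed MNL model is NP-hard already for two types \cite{RSTT}. D\'esir, Goyal and Zhang \cite{DGZ} gave an approximation scheme whose running time is exponential in the number of types, and proved strong inapproximability when this number is part of the input. A continuous taste distribution can be replaced by a large sample of customers. The resulting problem is usually solved by integer programming, see Khalid and Sturt \cite{KS}.

D\'esir, Goyal, Jagabathula and Segev \cite{DGJS} introduced the Mallows model to assortment optimisation and showed how to compute its choice probabilities. Rieger and Segev \cite{RS} obtained a quasi-polynomial time approximation scheme for an arbitrary Mallows model.

The closest work is that of Bowers, Garbea, Pountourakis and Taggart \cite{BGPT}. They gave a PTAS for unconstrained assortment optimisation and for unit-demand pricing with independent utilities, which is the case $K=L=1$. We borrow two ideas from them: cutting the utility axis at quantiles of an optimal solution, and discarding the low quantiles, which they call utility alignment. In their setting each piece of the axis is summarised by a few numbers, so dynamic programming applies. In ours it is summarised by functions of the type. To handle these we use Maurey's sampling argument \cite{Pisier}, which Barman \cite{Barman} applied to approximation algorithms, together with a standard exchange analysis of local search in matroids. Our lower bound for normal tastes follows the pattern of the reduction from independent set of Aouad, Farias, Levi and Segev \cite{AFLS}.

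\section{The assortment problem}

Let $\C=\{1,\dots,N\}$ be the set of products and let $0$ denote the no-purchase option. Product $i$ has a revenue $r(i)>0$ and a size $c(i)>0$. We write $\PP(i,S)$ for the probability that $i$ is chosen when $S\subseteq\C$ is offered. A matroid on $\C$ is given by an independence oracle. A set $S$ is \emph{feasible} if it is independent and $c(S):=\sum_{i\in S}c(i)\le1$. The unconstrained problem is the case of the free matroid with $c\equiv1/N$. We may assume that all singletons are feasible.

\begin{definition}
The assortment problem is to find a feasible set $S$ maximising $R(S):=\sum_{i\in S}r(i)\PP(i,S)$. The maximum is denoted by $\OPT$.
\end{definition}

It is convenient to describe utilities as follows.

\begin{definition}
A \emph{segmented model} has a probability distribution on a finite set of types, which is partitioned into $K$ segments of masses $\pi_1,\dots,\pi_K$. Each segment comes with
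\begin{enumerate}[(i)]
\item a finite linearly ordered set of \emph{levels}, each owned by one alternative in $\C\cup\{0\}$;
\item a number $q_e(\theta)\in(0,1]$ for each of its levels $e$ and each of its types $\theta$, which does not depend on $\theta$ if $e$ is owned by $0$.
\end{enumerate}
A customer of type $\theta$ accepts each level $e$ of her segment independently with probability $q_e(\theta)$. When offered $S$, she chooses the owner of the first accepted level among those owned by $S\cup\{0\}$, and buys nothing if there is none.
\end{definition}

This covers finitely supported utilities $U_0,\dots,U_N$ that are independent given the type, provided that the supports, the tie-breaking order and the law of $U_0$ are common to each segment. Indeed, create a level for each alternative $j$ and each value $u$ of $U_j$, sort the levels by decreasing value, and set $q_{(j,u)}(\theta)=\Pr[U_j=u\mid U_j\le u,\theta]$. The first accepted level of $j$ is then distributed as $U_j$.

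The model is given explicitly, with rational data, and $n$ denotes the input size. When a segment is fixed, $\E$ is the expectation over a random type of that segment, and $\|f\|_p=(\E|f|^p)^{1/p}$.

\begin{definition}
The \emph{dispersion} of a segmented model is $\max_e\|q_e\|_4\,\|1/q_e\|_4$.
\end{definition}

The dispersion is $1$ if each segment is a single type. It is at most $L$ if each $q_e$ varies by a factor of at most $L$ within its segment. Until Section~\ref{sec:app}, $L$ is the dispersion rounded up to an integer.

Segmented models are \emph{regular}: removing other products cannot decrease $\PP(i,S)$. In particular,
\begin{equation}\label{eq:single}
\max_i R(\{i\})\le\OPT\le N\max_iR(\{i\}).
\end{equation}

Let $E_k$ be the set of levels of segment $k$ owned by products, and $E_k(S)$ the set of those owned by products in $S$. If $e\in E_k$ is owned by $i$, its \emph{reward} $\rho_e$ is $\pi_kr(i)$ times the probability that no earlier level owned by $0$ is accepted. Rewards are nonincreasing along the levels of each product. We have $R(S)=\sum_kR_k(S)$, where
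\begin{equation}\label{eq:rev}
R_k(S)=\sum_{e\in E_k(S)}\rho_e\,\E[q_e\,G_e(S)],\qquad G_e(S)=\prod_{f\in E_k(S),\ f<e}(1-q_f).
\end{equation}
Thus $R_k(S)$ is the expected reward of the first accepted level of $E_k(S)$.

Put $\bar q_e=\E q_e$. For $F\subseteq E_k$ define
\[
q_F=\sum_{e\in F}q_e,\qquad \ell(F)=\sum_{e\in F}\bar q_e,\qquad A(F)=\sum_{e\in F}\rho_e\bar q_e.
\]
We call $\ell(F)$ the \emph{load} of $F$. The dispersion is used only through the following observation.

\begin{lemma}\label{lem:moments}
Every nonnegative linear combination $f$ of the functions $q_e$, $e\in E_k$, satisfies $\|f\|_2\le\|f\|_4\le L\,\E f$. Every nonempty $F\subseteq E_k$ satisfies $\|1/q_F\|_4\le L/\ell(F)$.
\end{lemma}
\begin{proof}
Jensen's inequality gives $\|1/q_e\|_4\ge1/\bar q_e$ and $\|q_e\|_4\ge\bar q_e$. Hence $\|q_e\|_4\le L\bar q_e$ and $\|1/q_e\|_4\le L/\bar q_e$. Both claims now follow from the triangle inequality, the second because $\ell(F)^2/q_F\le\sum_{e\in F}\bar q_e^2/q_e$ by Cauchy--Schwarz.
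\end{proof}

\section{Performance guarantee of the approximation scheme}

\begin{theorem}\label{thm:main}
Given a segmented model with $K$ segments and dispersion at most $L$, and $\eps\in(0,1)$, a feasible assortment of revenue at least $(1-\eps)\OPT$ can be computed deterministically in time $n^{\poly(K,L,1/\eps)}$.
\end{theorem}

We begin by bounding the revenue that the first levels of an assortment would bring if they did not compete with each other.

\begin{lemma}\label{lem:gross}
Let $S$ be feasible, let $H\ge1$, and let $F$ be a prefix of $E_k(S)$ of load at most $H$. Then $A(F)\le8L^4H^2\,\OPT$.
\end{lemma}
\begin{proof}
Let $\eta=1/(2L^2H)$. Form $S'$ by keeping each product of $S$ with probability $\eta$, and mark each level with probability $\eta$, all independently. For $e\in F$ with owner $i$, consider the event that
\begin{itemize}
\item $i\in S'$, and $e$ is accepted and marked;
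\item no other level of $F$ owned by $i$ is both accepted and marked;
\item no level of $F$ owned by a product of $S'\setminus\{i\}$ is accepted.
\end{itemize}
These events are pairwise disjoint. Given the type, the event for $e$ has probability at least $\eta^2q_e(1-\eta q_F)$, by the union bound. When it occurs, the first accepted level of $E_k(S')$ comes no later than $e$, so it lies in $F$ and is owned by $i$. Its reward is therefore at least $\rho_e$.

The set $S'$ is always feasible, and $\E[q_eq_F]\le L^2\bar q_eH$ by Lemma~\ref{lem:moments}. Hence
\[
\OPT\ge\eta^2\sum_{e\in F}\rho_e\,\E[q_e(1-\eta q_F)]\ge\tfrac12\eta^2A(F).\qedhere
\]
\end{proof}

Next we show that late levels matter little, however large their rewards are. For $e\in E_k(S)$, let $\ell_e(S)$ be the load of the set of levels of $E_k(S)$ that strictly precede $e$.

\begin{lemma}\label{lem:tail}
Let $S$ be feasible and let $H\ge1$. The levels with $\ell_e(S)\ge H$ contribute at most $288L^8\,\OPT/H$ to the sum in \eqref{eq:rev}.
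\end{lemma}
\begin{proof}
Consider such a level $e$, and let $F$ be the set of its predecessors in $E_k(S)$. Then $G_e(S)\le\exp(-q_F)\le2q_F^{-3}$. By H\"older's inequality and Lemma~\ref{lem:moments},
\[
\E[q_eG_e(S)]\le2\|q_e\|_4\,\|1/q_F\|_4^3\le 2L^4\bar q_e/\ell_e(S)^3 .
\]
For $x\ge1$, the levels with $x\le\ell_e(S)<2x$ lie in a prefix of load at most $2x+1\le3x$. By Lemma~\ref{lem:gross} they contribute at most $2L^4x^{-3}\cdot72L^4x^2\,\OPT=144L^8\,\OPT/x$. Now sum over $x=H,2H,4H,\dots$
\end{proof}

For the rest of this section, set
\[
H=\frac{600KL^8}{\eps},\qquad\delta=\frac{\eps}{2000KL^7H^3}.
\]
A \emph{block system} consists, for each $k$, of a partition of a prefix of $E_k$ into at most $5H/\delta$ intervals, called \emph{blocks}. For a block $I$ of segment $k$ and a set $S\subseteq\C$, define two functions of the type:
\[
h_I(S)=\sum_{e\in I\cap E_k(S)}q_e,\qquad a_I(S)=\sum_{e\in I\cap E_k(S)}\rho_eq_e .
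\]
Both are additive in $S$. For suitable blocks, it is enough to match these functions approximately.

\begin{lemma}\label{lem:stable}
For every feasible set $S^\circ$ there is a block system such that:
\begin{enumerate}[(i)]
\item summing over all blocks, $\sum_I\E\,h_I(S^\circ)\le2KH$ and $\sum_I\E\,a_I(S^\circ)\le32KL^4H^2\,\OPT$;
\item if $S\subseteq\C$ satisfies
\[
\|h_I(S)-h_I(S^\circ)\|_2\le\delta^2\quad\text{and}\quad\|a_I(S)-a_I(S^\circ)\|_2\le2\delta^2\,\OPT
\]
for every block $I$, then $R(S)\ge R(S^\circ)-\eps\,\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a segment $k$, write $\ell_e=\ell_e(S^\circ)$, and let $F^\circ=\{e\in E_k(S^\circ):\ell_e<H\}$. This prefix has load at most $H+1\le2H$. Call $e\in F^\circ$ a \emph{cut} if $\lfloor(\ell_e+\bar q_e)/\delta\rfloor>\lfloor\ell_e/\delta\rfloor$. There are at most $2H/\delta$ cuts.

Take the shortest prefix of $E_k$ containing $F^\circ$. Make each cut a block by itself, and let the remaining maximal intervals be the other blocks, which we call \emph{light}. This gives at most $5H/\delta$ blocks, and $\E\,h_I(S^\circ)\le\delta$ for each light block. Property (i) follows from Lemma~\ref{lem:gross}.

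Let $S$ be as in (ii) and let $T\in\{S,S^\circ\}$. Let $F(T)$ be the set of levels of $E_k(T)$ lying in blocks, so that $F(S^\circ)=F^\circ$. Then $\E\,h_I(T)\le2\delta$ for each light block, and
\[
A(F(T))\le(32L^4H^2+10H\delta)\,\OPT\le33L^4H^2\,\OPT.
\]
Let $R'_k(T)$ be the part of the sum \eqref{eq:rev} coming from $F(T)$. With $I$ and $J$ ranging over the blocks of segment $k$, put
\[
\psi_I(T)=\prod_{J<I}\bigl(1-h_J(T)\bigr)_+,\qquad \Phi(T)=\sum_I\E[a_I(T)\,\psi_I(T)].
\]

We first compare $R'_k(T)$ with $\Phi(T)$. Numbers $q_f\in[0,1]$ with sum $h$ satisfy
\[
(1-h)_+\le\prod_f(1-q_f)\le(1-h)_++h^2/2 .
\]
Let $e\in I\cap E_k(T)$, and group the factors of $G_e(T)$ by blocks. A cut $J<I$ gives exactly $1-h_J(T)$. A light block $J<I$ gives $(1-h_J(T))_+$ up to an error whose $2$-norm is at most $\|h_J(T)\|_4^2/2\le2L^2\delta^2$. The block $I$ itself gives $1$ if it is a cut, and otherwise gives $1$ up to an error whose $2$-norm is at most $\|h_I(T)\|_2\le2L\delta$. All factors lie in $[0,1]$, so
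\[
\|G_e(T)-\psi_I(T)\|_2\le(5H/\delta)\,2L^2\delta^2+2L\delta\le12L^2H\delta .
\]
By Cauchy--Schwarz and Lemma~\ref{lem:moments},
\begin{equation}\label{eq:sur}
|R'_k(T)-\Phi(T)|\le12L^3H\delta\,A(F(T))\le396L^7H^3\delta\,\OPT .
\end{equation}

We now compare $\Phi(S)$ with $\Phi(S^\circ)$. We have $\|\psi_I(S)-\psi_I(S^\circ)\|_2\le(5H/\delta)\delta^2=5H\delta$. Therefore
\begin{align*}
|\Phi(S)-\Phi(S^\circ)|&\le\sum_I\|a_I(S)-a_I(S^\circ)\|_2+5H\delta\sum_I\|a_I(S^\circ)\|_2\\
&\le(10H\delta+160L^5H^3\delta)\,\OPT .
\end{align*}
Combining this with \eqref{eq:sur} for both sets, and with Lemma~\ref{lem:tail} for $S^\circ$, we get
\[
R_k(S)\ge R'_k(S)\ge R_k(S^\circ)-\Bigl(962L^7H^3\delta+\frac{288L^8}{H}\Bigr)\OPT\ge R_k(S^\circ)-\frac{\eps}{K}\OPT .
\]
Summing over $k$ proves (ii).
\end{proof}

It remains to match the functions of an unknown set $S^\circ$. The next lemma does this with a running time whose exponent does not depend on the dimension. We write $z(S)=\sum_{j\in S}z_j$.

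\begin{lemma}\label{lem:net}
Let $z_1,\dots,z_N$ be vectors in an inner product space, given by their rational inner products, all of which are nonnegative. Let $b_j\ge\|z_j\|$ and $B\ge\gamma>0$ be rationals, and let $s=\lceil B^2/\gamma^2\rceil$. In time $(N+1)^{2s}$ times a polynomial in $s$ and the input size, one can compute a list of independent sets with the following property. For every independent set $S^\circ$ with $\sum_{j\in S^\circ}b_j\le B$, some $S$ in the list satisfies $\|z(S)-z(S^\circ)\|\le3\gamma$.
\end{lemma}
\begin{proof}
Consider the random vector that equals $Bz_j/b_j$ with probability $b_j/B$, for $j\in S^\circ$ with $b_j>0$, and equals $0$ otherwise. Its mean is $z(S^\circ)$ and its norm is at most $B$. The average of $s$ independent copies is thus at expected squared distance at most $B^2/s\le\gamma^2$ from $z(S^\circ)$. Hence some average $\hat z$ of $s$ vectors from $\{0\}\cup\{Bz_j/b_j:b_j>0\}$ satisfies $\|\hat z-z(S^\circ)\|\le\gamma$.

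Call $j$ \emph{large} if $b_j>\gamma^2/B$, and \emph{small} otherwise. The set $T$ of large products in $S^\circ$ has at most $s$ elements, and $\sum_{j\in S^\circ\setminus T}\|z_j\|^2\le\gamma^2$.

We try all pairs $(\hat z,T)$ of this form, with $T$ independent. There are at most $(N+1)^{2s}$ of them. For each pair we run a local search from $S=T$ with the potential
\[
Q(S)=\|z(S)-\hat z\|^2+\sum_{j\in S\setminus T}\|z_j\|^2 .
\]
A \emph{move} deletes a small product, adds one, or does both, keeping $S$ independent. We make moves that decrease $Q$ by at least $\gamma^2/N$ until none exists or $4sN$ moves have been made. The final set goes into the list.

For the correct pair, $Q(T)\le(B+\gamma)^2\le4s\gamma^2$. As $Q\ge0$, no move from the final set $S$ decreases $Q$ by $\gamma^2/N$ or more. Put $d=z(S)-\hat z$ and $d^\circ=z(S^\circ)-\hat z$. A move that deletes $i$ and adds $j$ changes $Q$ by
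\[
2\langle d,z_j-z_i\rangle+\|z_j-z_i\|^2+\|z_j\|^2-\|z_i\|^2\le2\langle d,z_j-z_i\rangle+2\|z_j\|^2,
\]
because $\langle z_i,z_j\rangle\ge0$. This also covers pure additions and deletions, with the absent vector taken to be $0$.

The symmetric difference of $S$ and $S^\circ$ consists of small products, and it can be partitioned into at most $N$ moves from $S$. To see this, recall that for independent sets $X,Y$ of equal size there is a bijection $g\colon X\setminus Y\to Y\setminus X$ such that every $X-i+g(i)$ is independent \cite[Corollary~39.12a]{Schrijver}. Apply this after augmenting the smaller of $S$ and $S^\circ$ with elements of the other. The augmenting elements give pure additions or deletions.

Summing over these moves, we obtain
\[
-\gamma^2\le2\langle d,d^\circ-d\rangle+2\gamma^2\le\|d^\circ\|^2-\|d\|^2+2\gamma^2 .
\]
Since $\|d^\circ\|\le\gamma$, it follows that $\|d\|\le2\gamma$ and $\|z(S)-z(S^\circ)\|\le3\gamma$.
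\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S^*$ be optimal. We first free some space, in the usual way for knapsack constraints. Call $r(i)\PP(i,S^*)$ the \emph{share} of $i\in S^*$. We try all sets of at most $\lceil1/\eps\rceil$ products, so we may assume that $S^*$ has more. Let $D$ consist of its $\lceil1/\eps\rceil$ products of largest share. Then $c(D)<1$, and every other product has share at most $\eps\,\OPT$.

Remove products of $S^*\setminus D$ in increasing order of share per unit size, until the removed size is at least $\eps\,c(S^*\setminus D)$. Apart from the last one, the removed products have total share at most $\eps\,\OPT$. By regularity, the remaining set $S^\circ$ has $R(S^\circ)\ge(1-2\eps)\OPT$. Put $y_j=0$ for $j\in D$ and $y_j=c(j)/(1-c(D))$ otherwise. Then $y(S^\circ)\le1-\eps$, and $y(S)\le1$ implies $c(S)\le1$.

The algorithm enumerates the set $D$, a number $v\in[\OPT,2\,\OPT]$, and the block system that Lemma~\ref{lem:stable} gives for $S^\circ$. By \eqref{eq:single}, $O(1+\log N)$ values of $v$ suffice. There are $n^{O(KH/\delta)}$ block systems. For each guess, let
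\[
z_j=\Bigl(\bigl(h_I(\{j\})\bigr)_I,\ \bigl(a_I(\{j\})/v\bigr)_I,\ y_j\Bigr).
\]
This vector lies in an orthogonal sum in which functions of the type have the inner product $\E[fg]$. All coordinates are nonnegative, and so are all inner products. By Lemma~\ref{lem:moments},
\[
\|z_j\|\le b_j:=y_j+L\sum_I\E\bigl[h_I(\{j\})+a_I(\{j\})/v\bigr].
\]
Apply Lemma~\ref{lem:net} with $B=35KL^5H^2$ and $\gamma=\delta^2/3$. Output the best feasible set found over all guesses, computing revenues by \eqref{eq:rev}.

For the correct guess, $\sum_{j\in S^\circ}b_j\le B$ by Lemma~\ref{lem:stable}(i). The list thus contains an independent set $S$ with $\|z(S)-z(S^\circ)\|\le\delta^2$. It is feasible, since $y(S)\le1-\eps+\delta^2\le1$. By Lemma~\ref{lem:stable}(ii), $R(S)\ge(1-3\eps)\OPT$. Finally, $KH/\delta$ and $B/\gamma$ are polynomial in $K$, $L$ and $1/\eps$. Replacing $\eps$ by $\eps/3$ completes the proof.
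\end{proof}

\section{Applications}\label{sec:app}

We now reduce several standard models to segmented ones. We use repeatedly that changing all probabilities $\PP(i,S)$, $i\in S$, by factors $1\pm O(\eps)$ changes all revenues by such factors.

\subsection{Distance based models}

Let $m=N+1$. A \emph{Mallows model} is given by a central ranking of the $m$ alternatives in $\C\cup\{0\}$ and a parameter $\phi\in(0,1]$. The customer draws a ranking with probability proportional to $\phi^{\mathrm{inv}}$, where $\mathrm{inv}$ is the number of pairs it orders differently from the central ranking. She takes her first available alternative.

Although this definition involves no utilities, the resulting choices come from independent ones. The logistic weights below are familiar from the connection between Mallows permutations and the asymmetric exclusion process, see Bufetov and Chen \cite{BC}.

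\begin{theorem}\label{thm:mallows}
Let $\phi<1$, and number the alternatives $1,\dots,m$ along the central ranking. Let $Z_1,\dots,Z_m$ be independent and integer valued, with $\Pr[Z_j>t]=1/(1+\phi^{-t})$ for all $t\in\mathbb Z$. Rank the alternatives by increasing $T_j:=j+Z_j$, breaking ties in favour of smaller $j$. This model has the same choice probabilities as the Mallows model, on every choice set.
\end{theorem}
\begin{proof}
For a set $X$ of alternatives and $i\notin X$, consider the event that $X$ is exactly the set of alternatives ranked before $i$. The event that $i$ is chosen from a given set is a disjoint union of such events, as in Block and Marschak \cite{BM}. It thus suffices to show that they have the same probabilities in both models. For each fixed value of $|X|$, these probabilities sum to $1$ over all pairs $(X,i)$. So it is enough to show that, in each model, the probability equals
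\[
\omega(X,i):=\phi^{\,i+\sum_{j\in X}j+|\{j\in X:\,j>i\}|}
\]
times a factor that depends on $(X,i)$ only through $|X|$.

Take a ranking in which the event occurs. It has $i+\sum_{j\in X}j-\binom{|X|+2}{2}$ inversions between $X\cup\{i\}$ and the remaining alternatives, and $|\{j\in X:j>i\}|$ inversions between $X$ and $i$. All other inversions lie within $X$ or within the remaining alternatives. Summing over the orders of these two sets gives a factor depending only on $|X|$. This settles the Mallows model.

In the second model, fix $t\in\mathbb Z$ and put $x=\phi^{-t}$. Then
\[
\Pr[T_i=t]=\frac{(1-\phi)\,x\phi^i}{(1+x\phi^i)(1+x\phi^{i+1})}.
\]
Given $T_i=t$, an alternative $j<i$ precedes $i$ when $T_j\le t$, which has probability $x\phi^j/(1+x\phi^j)$. An alternative $j>i$ precedes $i$ when $T_j\le t-1$, which has probability $x\phi^{j+1}/(1+x\phi^{j+1})$. Whatever $i$ is, each of $1+x\phi,\dots,1+x\phi^{m+1}$ occurs exactly once as a denominator. The event therefore has probability
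\[
\omega(X,i)\sum_{t\in\mathbb Z}\frac{(1-\phi)\,\phi^{-t(|X|+1)}}{\prod_{j=1}^{m+1}(1+\phi^{j-t})},
\]
which has the required form.
\end{proof}

The second part of the next corollary says that an arbitrary explicit distribution over rankings becomes tractable after enough Mallows smoothing, in the sense of \cite{DGJS}.

\begin{corollary}\label{cor:mallows}
The assortment problem admits a PTAS under
\begin{enumerate}[(i)]
\item mixtures of $K$ arbitrary Mallows models, for each fixed $K$;
\item mixtures of any number of Mallows models with a common parameter $\phi\ge e^{-\beta/m}$, for each fixed $\beta\ge1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each component will be a type. If $\phi>1-\eps/m^2$, lower it to this value. This changes the probability of each ranking by a factor $1\pm O(\eps)$. Now apply Theorem~\ref{thm:mallows}. Returning to the original names of the alternatives and shifting all $T_j$ equally, we have $T_j=\Delta_j+Z_j$, where $\Delta_j$ is the central position of $j$ minus that of the no-purchase option.

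Clamp each $T_j$ to $[-t_0-m,\,t_0+m]$, where $t_0=m+\lceil\ln(2m^2/\eps)/(1-\phi)\rceil$ is polynomial in $m/\eps$. This alters the outcome with probability at most $2m\phi^{t_0}\le\eps\phi^m/m$. Every alternative is ranked first with probability at least $\phi^m/m$, so the relative error is at most $\eps$. The utilities $-T_j$ now have supports of polynomial size and rational probabilities of polynomial length. Making each component a segment gives dispersion $1$, and (i) follows from Theorem~\ref{thm:main}.

For (ii) we may assume $m\ge\beta/\eps$, since otherwise we can enumerate. Then $\phi\ge1-\eps$. Direct computation gives $\Pr[Z_j=t-1]\ge\phi\Pr[Z_j=t]$. Hence the probability that $T_i$ is the unique minimum in a choice set is at least $\phi$ times the probability that it is a minimum. Before clamping, we may thus switch to a tie-breaking order common to all components, at the cost of factors $1\pm O(\eps)$.

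Put all components in one segment, with a level for each pair $(j,t)$. With $y=\phi^{\Delta_j-t}$, the acceptance probability is $y/(1+y)$ for the smallest $t$, it is $1$ for the largest, and it is $(1-\phi)y/(1+y)$ in between. Across types it varies by a factor of at most $\phi^{-2m}=e^{O(\beta)}$, and not at all if $j=0$. So Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Mixed Multinomial Logit}

In a Mixed MNL model the customer draws a vector of mean utilities $(v_1,\dots,v_N)$ from some distribution, and $v_0=0$. With weights $w_i=e^{v_i}$,
\[
\PP(i,S)=\E\Bigl[\frac{w_i}{1+w(S)}\Bigr].
\]
We let the distribution be a mixture of $K$ segments of known masses. Each segment comes with known rational \emph{reference weights} $\bar w_i=e^{\mu_i}$. We say that the model is \emph{$(p,L)$-bounded} if, in every segment,
\[
\E\,e^{\,p|v_i-\mu_i|}\le L^p\qquad\text{for all }i\in\C .
\]
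This condition involves only the marginal distributions of the $v_i$. The reference weights and the revenues are arbitrary.

\begin{theorem}\label{thm:logit}
Fix $p>1$. Under a $(p,L)$-bounded Mixed MNL model with $K$ segments, a feasible assortment of revenue at least $(1-\eps)\OPT$ can be computed in time $n^{\poly(K,L,1/\eps)}$. The algorithm is deterministic if the types are listed explicitly. If instead one can sample from each segment, it succeeds with probability at least $2/3$.
\end{theorem}

We need two lemmas, which are proved in the Appendix.

\begin{lemma}\label{lem:clamp}
There is an integer $M\le\poly(K,L,1/\eps)$, the polynomial depending only on $p$, such that clamping each $w_i$ to $[\bar w_i/M,\,M\bar w_i]$ changes the revenue of every feasible set by at most $\eps\,\OPT$.
\end{lemma}

\begin{lemma}\label{lem:clock}
Consider an explicit Mixed MNL model with $K$ segments, in each of which every weight varies by a factor of at most $M^2$. In time polynomial in its size and in $1/\eps$, one can construct a segmented model with $K$ segments and dispersion at most $2M^2$ whose probabilities $\PP(i,S)$ agree with the given ones up to factors $1\pm O(\eps)$.
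\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:logit}]
Clamp the weights as in Lemma~\ref{lem:clamp}. Each ratio $w_i/(1+w(S))$ then varies by a factor of at most $M^4$ within a segment. If the types are not listed, draw $O(M^8(N+\log K)/\eps^2)$ of them from each segment. By Hoeffding's inequality and the union bound, with probability at least $2/3$ the sample preserves all $\PP(i,S)$ up to factors $1\pm\eps$. It suffices to know the sampled weights to relative precision $\eps$. Now apply Lemma~\ref{lem:clock} and Theorem~\ref{thm:main}. The result has revenue at least $(1-O(\eps))\OPT$ in the original model, and we rescale $\eps$.
\end{proof}

Suppose that $(v_1,\dots,v_N)$ is normally distributed, and is specified by the median weights $e^{\mu_i}$ and the covariance matrix. This includes the random coefficients model $v_i=\mu_i+\langle a_i,g\rangle$, where $a_i$ lists the features of product $i$ and $g$ is a centred normal vector of any dimension. If $v_i$ has variance at most $\sigma^2$, then $\E\,e^{2|v_i-\mu_i|}\le2e^{2\sigma^2}$. Taking $p=2$, we obtain the following.

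\begin{corollary}\label{cor:normal}
Under a Mixed MNL model with normal mean utilities, each of variance at most $\sigma^2$, the assortment problem admits a randomised approximation scheme with running time $n^{\poly(e^{\sigma^2},1/\eps)}$. The same holds for mixtures of boundedly many such models.
\end{corollary}

\subsection{Envy-free pricing}

Suppose that each item $x$ has a finite menu of prices. The seller offers it at one of these prices or withholds it, and the set of offered items is subject to a matroid constraint and a space constraint.

\begin{corollary}\label{cor:pricing}
For fixed $K$ and $\sigma$, this problem admits a PTAS when each of $K$ segments behaves in the same one of the following ways.
\begin{enumerate}[(i)]
\item Valuations are independent and finitely supported. The customer maximises valuation minus price, or leaves with utility $0$. Ties are broken by a fixed order.
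\item Valuations are independent and finitely supported. The segment has a ranking of the items, and the customer buys the first one that she values at its price or more.
\item The customer follows a Mixed MNL model in which item $x$ at price $t$ has mean utility $v_x-\beta t$. Here $((v_x)_x,\beta)$ is jointly normal, and each of these mean utilities has variance at most $\sigma^2$. (In this case the scheme is randomised.)
\end{enumerate}
\end{corollary}
\begin{proof}
Treat each pair $(x,t)$ as a product of revenue $t$, and make the copies of an item parallel elements of the matroid. A feasible set contains at most one copy of each item. We may therefore give the copies independent valuations, or independent logit noise, without changing the revenue of any feasible set. Cases (i) and (ii) are then segmented models of dispersion $1$, and (iii) is covered by Corollary~\ref{cor:normal}.
\end{proof}

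\section{Tightness under the Mixed MNL model}

We use two known results on the maximum independent set problem. On cubic graphs it is NP-hard and has no PTAS unless P${}={}$NP \cite{AK}. Also, for every $\alpha>0$ there is a $\Delta$ such that achieving ratio $\alpha$ is NP-hard on graphs of maximum degree $\Delta$ \cite{AFWZ}. By the Exponential Time Hypothesis (ETH) \cite{IP} we mean that 3-SAT has no randomised algorithm that is subexponential in the number of variables.

\begin{theorem}\label{thm:tight}
The following hold for Mixed MNL models with a single segment.
\begin{enumerate}[(i)]
\item Unless P${}={}$NP, there is no PTAS for explicit $(1,3)$-bounded models under a cardinality constraint.
\item Unless P${}={}$NP, there is no fully polynomial approximation scheme under a cardinality constraint, even if all weights lie in $\{1,2\}$.
\item For every $\alpha\in(0,1)$, achieving ratio $\alpha$ is NP-hard for normal mean utilities of variance at most $\sigma^2=O_\alpha(\log N)$, even without constraints. Under ETH, no algorithm achieves ratio $\alpha$ for normal mean utilities in time $n^{\exp(o(\sigma^2))}$.
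\end{enumerate}
\end{theorem}
\begin{proof}
For (i) and (ii), let the products be the vertices of a cubic graph, each of revenue $1$. At most $k$ products may be offered. The type $\theta$ is a uniformly random edge, and for a parameter $u>0$ we set $w_i=u+1$ if $i\in\theta$ and $w_i=u$ otherwise. Adding a product increases the revenue, so we may assume $|S|=k$. Put $t=1+uk$ and $X=|S\cap\theta|$. Then $R(S)=1-\E[1/(t+X)]$ and $\E X=2k/N$. For $X\in\{0,1,2\}$,
\[
\frac1{t+X}=\frac1t-\frac{X}{t(t+1)}+\frac{2\cdot\mathbf 1[X=2]}{t(t+1)(t+2)} .
\]
Thus $R(S)$ equals a constant minus $2/(t(t+1)(t+2))$ times the fraction of edges spanned by $S$. Note that $R(S)\le1$.

With $u=1$, an inverse polynomial accuracy decides whether there is an independent set of size $k$. This proves (ii). With $u=1/N$ and $\bar w_i=u$, we have $\E\,e^{|v_i-\mu_i|}=3$ and $t\le2$. If $k$ is the independence number, which is at least $N/4$, a $(1-\eps)$-optimal set spans $O(\eps N)$ edges. It thus contains an independent set of size $(1-O(\eps))k$. Trying all $k$ proves (i).

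For (iii), take a graph on $\C$ of maximum degree $\Delta$, and compute a proper colouring $\chi\colon\C\to\{1,\dots,\Delta+1\}$. Let $\lambda=\lceil\ln N\rceil$ and $s_i=\lambda(36\Delta^2)^{\chi(i)}$. Define
\[
\Sigma_{ii}=s_i,\qquad\Sigma_{ij}=3\min(s_i,s_j)\ \text{ if $ij$ is an edge},\qquad\Sigma_{ij}=0\ \text{ otherwise}.
\]
For an edge, $\Sigma_{ij}/\sqrt{s_is_j}\le1/(2\Delta)$. After rescaling, $\Sigma$ is thus strictly diagonally dominant, so it is positive definite. Let $\xi$ be a centred normal vector with covariance $\Sigma$, and set
\[
r(i)=e^{s_i+2\lambda},\qquad w_i=e^{\xi_i-s_i/2}/r(i).
\]
Then $\E\,w_i=e^{-s_i-2\lambda}$ and $\E[1/w_i]=e^{2s_i+2\lambda}$. Weighting the law of $\xi$ by $e^{\xi_j-s_j/2}$ shifts its mean by the $j$th column of $\Sigma$. Hence, for $j\in S$,
\[
r(j)\PP(j,S)=\E\Bigl[\frac{1}{1+\sum_{i\in S}e^{\Sigma_{ij}}w_i}\Bigr].
\]

Let $S^-$ be the set of vertices of $S$ with no neighbour of smaller colour in $S$. If $j\in S^-$, then $\Sigma_{ij}\le s_i$ for all $i\in S$. The sum in the denominator then has mean at most $Ne^{-2\lambda}\le1/N$, so $r(j)\PP(j,S)\in[1-1/N,1]$. If instead $j$ has a neighbour $i\in S$ of smaller colour, then
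\[
r(j)\PP(j,S)\le e^{-3s_i}\,\E[1/w_i]=e^{2\lambda-s_i}\le1/N .
\]
Thus $R(S)$ differs from $|S^-|$ by at most $1$. The set $S^-$ is independent in the graph, and it equals $S$ when $S$ is independent.

Rounding the revenues and the median weights to powers of two changes all values $R(S)$ by bounded factors. The independence number is at least $N/(\Delta+1)$. So for large $N$, ratio $\alpha$ for assortments gives ratio $\Omega(\alpha)$ for independent sets, with an absolute implied constant. This is NP-hard for a suitable constant $\Delta$. The largest variance is $\Theta(\log N)$ and $n=\poly(N)$. A running time of $n^{\exp(o(\sigma^2))}$ would therefore be $2^{N^{o(1)}}$, contradicting ETH.
\end{proof}

\section{Final remarks}

Neither the number of customer types nor the correlation between products is enough to make the assortment problem hard to approximate. For segmented models with few segments, hardness requires that the appeal of individual products vary widely within a segment. For normal tastes, Corollary~\ref{cor:normal} and Theorem~\ref{thm:tight} show that the right exponent of the running time is $e^{\Theta(\sigma^2)}$, assuming ETH.

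Our scheme has two limitations. Its exponent is far too large for direct use. It also needs access to the model, whereas revenue-ordered assortments need only revenue evaluations. It would be interesting to know whether evaluations alone suffice for all the models treated here. We also leave open whether the problem is NP-hard for a single Mallows model, and how well it can be approximated for normal tastes of bounded dimension but unbounded variance.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:clamp}]
Fix a segment $k$, and let $V$ be the largest revenue of a feasible set conditional on that segment. Since $\pi_kV\le\OPT$, it suffices to show that conditional revenues change by at most $\eps V/K$. Choose $\kappa\in(0,1)$, and then $M$, so that
\[
21L^4\kappa^{1-1/p}\le\eps/K\qquad\text{and}\qquad L^pM^{1-p}\le\kappa^3 .
\]
This is possible with $M\le\poly(K,L,1/\eps)$. Let $w'_i$ be the clamped weights, and put $\zeta_i=e^{|v_i-\mu_i|}$, so that $\|\zeta_i\|_p\le L$. Both $w_i$ and $w'_i$ lie in $[\bar w_i/\zeta_i,\,\bar w_i\zeta_i]$, and
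\begin{equation}\label{eq:l1}
\E|w_i-w'_i|\le\bar w_i\,\E\bigl[\zeta_i\mathbf 1[\zeta_i>M]\bigr]\le\kappa^3\bar w_i .
\end{equation}

Let $S$ be feasible. Put $d=1+\bar w(S)$, $a=\sum_{i\in S}r(i)w_i$ and $Y=a/(1+w(S))$. Define $a'$ and $Y'$ in the same way from $w'$. By the inequalities of Cauchy--Schwarz and Jensen,
\[
\E\Bigl[\frac{w_i}{1+w(S)}\Bigr]\ge\frac{(\E\sqrt{w_i})^2}{\E[1+w(S)]}\ge\frac{1}{\E[1/w_i]\cdot Ld}\ge\frac{\bar w_i}{L^2d}.
\]
Hence every feasible set satisfies
\begin{equation}\label{eq:abar}
\sum_{i\in S}r(i)\bar w_i\le L^2V\,(1+\bar w(S)).
\end{equation}

Let $\tau=2L^2V$ and $S^+=\{i\in S:r(i)>\tau\}$. Applied to $S^+$, inequality \eqref{eq:abar} gives first $\bar w(S^+)\le1$, and then $\sum_{i\in S^+}r(i)\bar w_i\le\tau$. Both $Y$ and $Y'$ are at most $\tau+\sum_{i\in S^+}r(i)\bar w_i\zeta_i$. Therefore
\begin{equation}\label{eq:ui}
\|Y\|_p,\ \|Y'\|_p\le(1+L)\tau\le4L^3V .
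\end{equation}

Call a type \emph{good} if $1+w(S)\ge\kappa d$ and $|w(S)-w'(S)|\le\kappa^2d$. By Cauchy--Schwarz, $d^2/(1+w(S))\le1+\sum_{i\in S}\bar w_i^2/w_i$, so $\E[1/(1+w(S))]\le L/d$. By Markov's inequality and \eqref{eq:l1}, a type fails to be good with probability at most $L\kappa+\kappa\le2L\kappa$. By H\"older's inequality and \eqref{eq:ui}, such types contribute at most $8L^3V(2L\kappa)^{1-1/p}$ to $\E|Y-Y'|$. For good types,
\[
|Y-Y'|\le\frac{|a-a'|+Y'\,|w(S)-w'(S)|}{1+w(S)}\le\frac{|a-a'|}{\kappa d}+\kappa Y' .
\]
By \eqref{eq:l1}, \eqref{eq:abar} and \eqref{eq:ui}, the right-hand side has mean at most $\kappa^2L^2V+4\kappa L^3V$. Altogether, $\E|Y-Y'|\le21L^4\kappa^{1-1/p}V\le\eps V/K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Put $w_0=1$ and choose $W$ so that all weights lie in $[1/W,W]$. Given the type, let $T_0,\dots,T_N$ be independent exponential variables of rates $w_0,\dots,w_N$. The logit probability $P$ that this type chooses $i\in S$ is the probability that $T_i$ is smallest among the alternatives in $S\cup\{0\}$. Note that $P\ge1/((N+1)W^2)$.

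Let $t_{-1}=0$, $t_0=\eps/((N+1)^2W^3)$ and $t_b=(1+\eps)^bt_0$, up to the first index $b^*$ with $t_{b^*}\ge1/t_0$. Create a level $(b,j)$ owned by $j$ for $0\le b\le b^*$ and $0\le j\le N$. Order the levels lexicographically, and set
\[
q_{(b,j)}=1-\exp\bigl(-w_j(t_b-t_{b-1})\bigr).
\]
There are polynomially many levels, and those owned by $0$ do not depend on the type. For $x>0$ the function $w\mapsto1-e^{-xw}$ is increasing, concave and zero at $0$. So each $q_e$ varies by a factor of at most $M^2$ within a segment.

Couple the two models so that $(b,j)$ is the first accepted level of $j$ exactly when $T_j\in(t_{b-1},t_b]$. Except with probability at most $2(N+1)Wt_0\le2\eps P$, all $T_j$ lie in $(t_0,t_{b^*}]$. In that case the segmented model chooses $i$ if $(1+\eps)T_i<T_j$ for all other $j\in S\cup\{0\}$, and only if $T_i<(1+\eps)T_j$ for all such $j$. The first event has probability at least $P/(1+\eps)$, and the second at most $(1+\eps)P$. This gives the claimed accuracy.

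Finally, replace each $q_e$ by a rational approximation with polynomially many bits, using the same value for all types when $e$ is owned by $0$. With enough bits, this changes each choice probability by at most $\eps P$ and keeps the dispersion at most $2M^2$.
\end{proof}

\end{document}
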